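\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\Pp}{\mathbb P}
\newcommand{\fq}{\F_q}
\newcommand{\cfq}{\overline{\F}_q}
\newcommand{\Ql}{\overline{\mathbb Q}_\ell}
\newcommand{\bd}{\boldsymbol d}
\newcommand{\Ex}{\mathbb E}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Sharp estimates for singular complete intersections]{Sharp
estimates for the number of rational points of singular complete
intersections over a finite field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V\subset\Pp^n$ be an $r$--dimensional complete intersection over
$\fq$, other than a quadric, whose singular locus has dimension at most
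$s\le r-2$. Let $\beta$ be the primitive middle Betti number of a
nonsingular complete intersection of the same multidegree and of
dimension $r-s-1$. We prove that
$\big||V(\fq)|-|\Pp^r(\fq)|\big|\le\beta\,q^{(r+s+1)/2}$, with no
secondary term, once $q$ exceeds an explicit bound that depends only on
$r-s$ and the multidegree. The constant is optimal, and we determine the
cases of equality. We also improve the estimate of Matera, P\'erez and
Privitelli throughout its range of validity. The main ingredient is a
criterion, valid in every characteristic, that recognizes cones among
complete intersections from a single Betti number.
\end{abstract}

\maketitle

\section{Introduction}

Write $\fq$ for the field with $q$ elements, $\cfq$ for an algebraic
closure, and $\Pp^n$ for projective space over $\cfq$. Put
$p_r:=q^r+\cdots+q+1$. Let $V\subset\Pp^n$ be a complete intersection
over $\fq$ of dimension $r$, codimension $c:=n-r$ and multidegree
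$\bd=(d_1,\dots,d_c)$. Linear equations can be eliminated, so we assume
throughout that $c\ge1$ and all $d_i\ge2$. We set
\[
\delta:=d_1\cdots d_c,\qquad D:=\sum_{i=1}^c(d_i-1),
\]
and we denote by $\beta_j$ the $j$th primitive Betti number of a
nonsingular complete intersection of dimension $j$ and multidegree $\bd$.

For nonsingular $V$, Deligne \cite{De74} proved that
\begin{equation}\label{eq:deligne}
\big||V(\fq)|-p_r\big|\le\beta_r\,q^{\frac r2}.
\end{equation}
Suppose now that $\dim\Sing V\le s$, where $0\le s\le r-2$, and let
\[
m:=r-s-1\ge1.
\]
Hooley and Katz \cite{Ho91} showed that the left--hand side of
\eqref{eq:deligne} is then $\mathcal O(q^{(r+s+1)/2})$. Ghorpade and
Lachaud \cite[Theorem 6.1]{GL02} made this explicit:
\begin{equation}\label{eq:GL}
\big||V(\fq)|-p_r\big|\le\beta_m\,q^{\frac{r+s+1}2}
+9\cdot2^c\big(c\max_id_i+3\big)^{n+1}q^{\frac{r+s}2}.
\end{equation}
Secondary constants that are polynomial in $D$ and $\delta$ were found in
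\cite{CMP15} for $m\le2$. Matera, P\'erez and Privitelli
\cite[Theorem 1.2]{MPP16} proved, for every $m$, that
\begin{equation}\label{eq:MPP}
\big||V(\fq)|-p_r\big|\le\big(\beta_m+2\sqrt\delta+1\big)
q^{\frac{r+s+1}2}
\quad\text{if } q>2(s+1)D^m(D+m+1)\delta.
\end{equation}
More recently, Wan and Zhang \cite{WZ25} obtained asymptotically optimal
Betti number bounds for complete intersections and deduced a further
effective estimate \cite[Proposition 4.4.2]{WZ25}.

No estimate of this kind can go below $\beta_mq^{(r+s+1)/2}$. To see why,
call $V$ an \emph{$s$--cone} if, in suitable coordinates over $\fq$, it
is given by equations in $X_0,\dots,X_{n-s-1}$ that define a nonsingular
complete intersection $Y\subset\Pp^{n-s-1}$. This \emph{base} $Y$ has
dimension $m$, and
\begin{equation}\label{eq:cone}
|V(\fq)|-p_r=q^{s+1}\big(|Y(\fq)|-p_m\big).
\end{equation}
The purpose of this paper is to show that, for large $q$, no complete
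intersection exceeds the bound that \eqref{eq:deligne} gives for cones.

Bounding each Betti number separately cannot prove this, because it
always leaves a secondary term. One has to know that the leading Betti
number is maximal only when the other contributions are absent. This is
the content of our main geometric result (Theorem \ref{th:rigid}). Here
$P^i(V)$ is the cokernel of $H^i(\Pp^n,\Ql)\to H^i(V,\Ql)$. The
hypothesis $\beta_m\ne0$ fails only when $V$ is a quadric hypersurface
and $m$ is odd.

\begin{theorem}\label{th:intro-rigid}
Let $V\subset\Pp^n$ be a complete intersection over $\fq$ of dimension
$r$, with $\dim\Sing V\le s$ and $0\le s\le r-2$. Assume that
$\beta_m\neq0$. If $V$ is not an $s$--cone, then
$\dim P^{r+s+1}(V)\le\beta_m-1$.
\end{theorem}

The weaker inequality $\dim P^{r+s+1}(V)\le\beta_m$ is known
\cite{GL02}. For the other degrees we follow the method of \cite{WZ25},
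which combines a specialization principle (see also \cite{Ka03}) with
Deligne's weak Lefschetz theorem for perverse sheaves. Related bounds
appear in \cite{MPT22} for complex hypersurfaces and in \cite{PZZ26}. The
new point is the strict inequality. We obtain it by applying the second
moment method of \cite{Ho91,MPP16} over large extensions of $\fq$, once
to the family of all complete intersections and once to the hyperplane
sections of a fixed one.

Let $h_j$ be the complete homogeneous symmetric polynomial of degree $j$,
and put
\[
\Delta:=\delta\,h_{m+1}(d_1-1,\dots,d_c-1)\le D^{m+1}\delta.
\]
For a hypersurface of degree $d$ we have $\Delta=d(d-1)^{r-s}$. Our main
estimate is the following (Theorem \ref{th:sharp}).

\begin{theorem}\label{th:intro-sharp}
Let $V$ be as in Theorem \ref{th:intro-rigid}, with $\beta_m\ne0$, and
let $q\ge\Delta^2$. Then
\begin{equation}\label{eq:sharp}
\big||V(\fq)|-p_r\big|\le\beta_m\,q^{\frac{r+s+1}2}.
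\end{equation}
Equality holds if and only if $V$ is an $s$--cone whose base attains
equality in \eqref{eq:deligne}.
\end{theorem}

The constant in \eqref{eq:sharp} is optimal for every multidegree, every
$r$ and $s$, and every characteristic. For fixed $m$ and $\bd$, neither
the constant nor the condition on $q$ depends on $n$. In smaller fields
we prove the next estimate (Theorem \ref{th:moment}).

\begin{theorem}\label{th:intro-moment}
Let $V\subset\Pp^n$ be a complete intersection over $\fq$ of dimension
$r$, with $\dim\Sing V\le s$ and $0\le s\le r-2$. Put $\theta:=1$ if
$m\ge2$ and $\theta:=\sqrt\delta$ if $m=1$. If $q\ge2\Delta+2$, then
\[
\big||V(\fq)|-p_r\big|\le\beta_m\,q^{\frac{r+s+1}2}
+3\sqrt{\theta\Delta}\;q^{\frac{r+s}2}.
\]
\end{theorem}

The range of Theorem \ref{th:intro-moment} contains that of
\eqref{eq:MPP}, and the factor $s+1$ has disappeared from it. The term
$2\sqrt\delta+1$ is replaced by $3\sqrt{\theta\Delta/q}$, which is always
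smaller, is below $2.2$ when $m\ge2$, and tends to zero as $q$ grows. For
arbitrary $q$ we obtain \eqref{eq:GL} with secondary constant
$2^{m+2}D^{m+1}\delta$ (Corollary \ref{co:allq}).

Some condition on $q$ is necessary in Theorem \ref{th:intro-sharp}: for
every odd $m$, Hermitian hypersurfaces give counterexamples to
\eqref{eq:sharp} with $q=D^2$. We do not determine the exact range of
validity of \eqref{eq:sharp}. In particular, we leave open whether
$\Delta^2$ can be replaced by a constant multiple of $D^2$.

Section \ref{sec:prelim} collects the facts we use. Section
\ref{sec:betti} contains the proof of Theorem \ref{th:intro-rigid}. In
Section \ref{sec:bertini} we bound the proportion of singular linear
sections. Section \ref{sec:estimates} proves the estimates, shows that
they are sharp, and specializes them to normal complete intersections.

\section{Notions, notations and preliminary results}\label{sec:prelim}

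\subsection{Complete intersections}
A \emph{complete intersection} of dimension $j$ and multidegree $\bd$ is
a $j$--dimensional subscheme $X\subset\Pp^{j+c}$ defined by $c$ forms of
degrees $d_1,\dots,d_c$. Its singular locus $\Sing X$ is the set of its
points at which the Jacobian matrix of these forms has rank less than
$c$. Unless we say otherwise, all complete intersections have the fixed
multidegree $\bd$.

If $j\ge2$ and $\dim\Sing X\le j-2$, then $X$ is normal and absolutely
irreducible, and the forms generate its prime ideal. In particular $X$
lies in no hyperplane. By Bertini's theorem, the section of a complete
intersection $X$ by a general hyperplane $H$ is a complete intersection
in $H$, and its singular locus is contained in $H\cap\Sing X$.

Suppose that $j\ge2$ and $\dim\Sing X\le j-2$. For $x\in X$, let $C_x$ be
the union of $\{x\}$ and the lines through $x$ contained in $X$. This is
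a closed set. We call $x$ a \emph{vertex} if $C_x=X$; otherwise $\dim
C_x\le j-1$. The vertices form a linear space. They are singular points,
since a nonsingular vertex would force $X$ to equal its tangent space
there.

We need the following description of the discriminant, due to Benoist
\cite[Th\'eor\`eme 1.3]{Be12}.

\begin{theorem}\label{th:disc}
Let $1\le t\le n$, and let $a_1,\dots,a_t$ be positive integers, not all
equal to $1$. Consider the tuples $(G_1,\dots,G_t)$ of forms in
$\cfq[X_0,\dots,X_n]$ of degrees $a_1,\dots,a_t$. Those that do not
define a nonsingular scheme of dimension $n-t$ form an irreducible
hypersurface. Its equation is homogeneous in the coefficients of $G_i$,
of degree at most
\[
\Big(\prod_{l\ne i}a_l\Big)\,h_{n+1-t}(a_1-1,\dots,a_t-1,a_i-1).
\]
\end{theorem}

Put $e_i:=d_i-1$ and $\Delta_j:=\delta\,h_j(e_1,\dots,e_c)$, so that
$\Delta=\Delta_{m+1}$.

\begin{lemma}\label{le:num}
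For every $j\ge1$:
\begin{enumerate}
\item $\beta_j+2\beta_{j-1}\le\Delta_j$;
\item $2D\le\Delta_j\le\Delta_{j+1}\le D\Delta_j$;
\item $\beta_j\ge D$, unless $\bd=(2)$ and $j$ is odd, in which case
$\beta_j=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
A nonsingular complete intersection of dimension $j$ has Euler
characteristic $j+1+(-1)^j\beta_j$. By the Chern class formula, this is
the coefficient of $y^j$ in $\delta(1+y)^{j+c+1}/\prod_i(1+d_iy)$. The
substitution $z=-y/(1+y)$ in the corresponding residue gives
\[
(1+z)^2\sum_{j\ge0}\beta_jz^j=\prod_{i=1}^c\frac{d_i}{1-e_iz}-1.
\]
Hence $\beta_j+2\beta_{j-1}+\beta_{j-2}=\Delta_j$ for $j\ge1$, where
$\beta_{-1}:=0$. This proves (1). Part (2) follows from $\Delta_1=\delta
D$ and $e_1h_j\le h_{j+1}\le h_1h_j$.

For (3), put $g_i:=e_i/(1-e_iz)$. Then $d_i/(1-e_iz)=1+(1+z)g_i$, so
\[
\sum_{j\ge0}\beta_jz^j=\sum_{i=1}^c\frac{g_i}{1+z}
+\sum_{|I|\ge2}(1+z)^{|I|-2}\prod_{i\in I}g_i ,
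\]
where $I$ runs over subsets of $\{1,\dots,c\}$. The coefficient of $z^j$
in $g_i/(1+z)$ is $e_i(e_i^{j+1}+(-1)^j)/(e_i+1)$. It is a nonnegative
multiple of $e_i$, and it vanishes exactly when $e_i=1$ and $j$ is odd.
This settles the case $c=1$. If $c\ge2$, all the summands have
nonnegative coefficients, and the coefficient of $z^j$ in $g_ig_l$ is at
least $2e_ie_l\ge e_i+e_l$.
\end{proof}

\subsection{Rational points and primitive cohomology}
Fix a prime $\ell\nmid q$ and an isomorphism $\Ql\cong\mathbb C$.
Cohomology is taken over $\cfq$, with coefficients in $\Ql$. Let
$X\subset\Pp^n$ be a complete intersection of dimension $j\ge1$. The map
$H^i(\Pp^n)\to H^i(X)$ is injective for $i\le2j$. Its cokernel $P^i(X)$
therefore satisfies
\begin{equation}\label{eq:dimP}
\dim P^i(X)=\dim H^i(X)-\tfrac12\big(1+(-1)^i\big)\qquad(0\le i\le2j),
\end{equation}
and $P^i(X)\cong H_c^{i+1}(\Pp^n\setminus X)$ for $i<2j$. The smooth
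variety $\Pp^n\setminus X$ is a union of $c$ affine open sets, so
$P^i(X)=0$ for $i<j$. If $X$ is nonsingular, then $P^i(X)=0$ for $i\ne j$
and $\dim P^j(X)=\beta_j$.

If $X$ is defined over $\fq$, the trace formula reads
\begin{equation}\label{eq:trace}
|X(\fq)|-p_j=\sum_{i=j}^{2j}(-1)^i\Tr\big(\mathrm{Frob}_q\mid P^i(X)\big).
\end{equation}
By \cite{De74,De80}, the eigenvalues on $P^i(X)$ have absolute value at
most $q^{i/2}$, with equality if $X$ is nonsingular. We also use the
bound $|X(\fq)|\le\delta p_j$ of \cite[Proposition 12.1]{GL02}.

Deligne's weak Lefschetz theorem \cite[Corollary A.5]{Ka93} has the
following dual form (see \cite[\S3.2]{PZZ26}). For a general hyperplane
$H$ and every $i>j$, the Gysin map $H^{i-2}(X\cap H)(-1)\to H^i(X)$ is
surjective. Together with \eqref{eq:dimP}, this gives
\begin{equation}\label{eq:gysin}
\dim P^i(X)\le\dim P^{i-2}(X\cap H)\qquad(j\ge2,\ j<i\le2j).
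\end{equation}

Finally, Dirichlet's approximation theorem shows that complex numbers
$\alpha_1,\dots,\alpha_b$ of common absolute value $\varrho>0$ satisfy
\begin{equation}\label{eq:dirichlet}
\limsup_{a\to\infty}\varrho^{-a}\,|\alpha_1^a+\cdots+\alpha_b^a|=b.
\end{equation}

\subsection{Second moments}
All our probability spaces are finite. If the events $A_i$ are pairwise
independent and each has probability $\pi$, then $\sum a_i\mathbf
1_{A_i}$ has mean $\pi\sum a_i$ and variance $\pi(1-\pi)\sum a_i^2$.

\begin{lemma}\label{le:cond}
Let $\xi$ be a real random variable, and let $\mathcal E$ be an event of
probability $\varepsilon<1$. Then
\[
\big|\Ex(\xi\mid\text{not }\mathcal E)-\Ex\,\xi\big|\le
\Big(\frac{\varepsilon}{1-\varepsilon}\Var\xi\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
The left--hand side equals $|\mathrm{Cov}(\xi,\mathbf 1_{\mathcal
E})|/(1-\varepsilon)$. Apply the Cauchy--Schwarz inequality, noting that
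$\Var\mathbf 1_{\mathcal E}=\varepsilon(1-\varepsilon)$.
\end{proof}

\section{On the Betti numbers of singular complete intersections}
\label{sec:betti}

The proof of Theorem \ref{th:intro-rigid} has three steps. We first show
that any singularity lowers the middle Betti number. We then treat
complete intersections with finitely many singular points. The general
case follows by induction on $s$.

\begin{proposition}\label{pr:middle}
Let $X$ be a complete intersection over $\cfq$ of dimension $j\ge1$. Then
$\dim P^j(X)\le\beta_j$. If $X$ is singular and $\beta_j\ne0$, then the
inequality is strict.
\end{proposition}

\begin{proof}
Let $n:=j+c$. Let $T$ be the product of the projective spaces of forms of
degrees $d_1,\dots,d_c$ in $n+1$ variables, and let $\tau:=\dim T$.
Denote by $\iota:T^0\to T$ the open set of tuples that define a
nonsingular complete intersection. By Theorem \ref{th:disc}, its
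complement $Z$ is an irreducible hypersurface. Put
\[
\mathcal U:=\{(x,F)\in\Pp^n\times T: F_i(x)\ne0\text{ for some }i\},
\qquad K:=Rf_!\Ql[j+1],
\]
where $f:\mathcal U\to T$ is the projection. The stalk of $\mathcal
P:=\mathcal H^0(K)$ at a point $t$ defining $X$ is $P^j(X)$. The
restriction $\mathcal F:=\iota^*\mathcal P$ is lisse of rank $\beta_j$.

The variety $\mathcal U$ is smooth of dimension $n+\tau$. It is covered
by the $c$ open sets $\{F_i(x)\neq0\}$, and all their intersections are
affine over $T$. For an affine morphism, the direct image with compact
supports is left exact for the perverse $t$--structure \cite[\S4.1]{BBD}.
The Mayer--Vietoris resolution therefore gives $Rf_!\Ql\in{}^pD^{\ge
n+\tau-c+1}$, that is, $K\in{}^pD^{\ge\tau}$. It follows that $K$ has no
ordinary cohomology sheaves in negative degrees. Since $\dim Z<\tau$, the
exceptional inverse image of $K$ on $Z$ has none in degrees $\le0$. The
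localization triangle now shows that $\mathcal P\to\iota_*\mathcal F$ is
injective.

Let $T_{(t)}$ be the strict henselization of $T$ at $t$. The stalk of
$\iota_*\mathcal F$ at $t$ is the space of invariants of the fundamental
group of the connected scheme $T^0\times_TT_{(t)}$, acting on a fibre of
$\mathcal F$. This proves that $\dim P^j(X)\le\beta_j$.

Suppose that $X$ is singular and $\dim P^j(X)=\beta_j>0$. Then this
fundamental group acts trivially. The generic point of $Z$ specializes to
$t$, so the inertia group along $Z$ acts trivially as well. By
Zariski--Nagata purity, $\mathcal F$ extends to a lisse sheaf on $T$. As
$T$ is simply connected, $\mathcal F$ is geometrically constant. Since
$\mathcal F$ is defined over $\fq$, there are complex numbers
$\alpha_1,\dots,\alpha_{\beta_j}$ of absolute value $q^{j/2}$ such that,
for every $Q=q^a$,
\begin{equation}\label{eq:constant}
|Y(\F_Q)|-|\Pp^j(\F_Q)|=(-1)^j\sum_i\alpha_i^a
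\end{equation}
for \emph{all} nonsingular complete intersections $Y$ of dimension $j$
over $\F_Q$.

Choose forms $F_1,\dots,F_c$ of degrees $d_1,\dots,d_c$ over $\F_Q$,
uniformly and independently, and let $\xi$ be the number of their common
zeros in $\Pp^n(\F_Q)$. The events that the various points are common
zeros are pairwise independent, each of probability $Q^{-c}$. Hence
\[
\Ex\,\xi=|\Pp^j(\F_Q)|+\mathcal O(Q^{-1}),\qquad
\Var\xi=\mathcal O(Q^j).
\]
The discriminant vanishes with probability $\mathcal O(Q^{-1})$. Lemma
\ref{le:cond} and \eqref{eq:constant} then give
$\sum_i\alpha_i^a=\mathcal O(Q^{(j-1)/2})$ as $a\to\infty$. This
contradicts \eqref{eq:dirichlet}.
\end{proof}

\begin{corollary}\label{co:betti}
Let $V$ be a complete intersection of dimension $r$, with $\dim\Sing V\le
s$ and $0\le s\le r-2$. Then $\dim P^{2r-j}(V)\le\beta_j$ for $m\le j\le
r$, and $P^{2r-j}(V)=0$ for $0\le j<m$.
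\end{corollary}

\begin{proof}
Let $V_a$ be obtained from $V$ by $a$ successive general hyperplane
sections. If $m\le j\le r$, then \eqref{eq:gysin} gives $\dim
P^{2r-j}(V)\le\dim P^j(V_{r-j})$, and Proposition \ref{pr:middle}
applies. If $j<m$, it gives $\dim P^{2r-j}(V)\le\dim P^{2m-j}(V_{s+1})$.
The last group vanishes, because $V_{s+1}$ is nonsingular of dimension
$m<2m-j$.
\end{proof}

We now consider finite singular loci. A maximal Betti number has a strong
arithmetic consequence.

\begin{lemma}\label{le:sections}
Let $W$ be a complete intersection of dimension $m+1\ge2$ with finite
singular locus, defined over a finite field $\F_Q$. Suppose that $\dim
P^{m+2}(W)\ge\beta_m>0$. Then $|(W\cap H)(\F_Q)|$ takes the same value
for all hyperplanes $H$ over $\F_Q$ that do not meet $\Sing W$.
\end{lemma}

\begin{proof}
The section $Y:=W\cap H$ is a complete intersection of dimension $m$
contained in the smooth locus $W_{\rm sm}$. As $W\setminus Y$ is affine
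of dimension $m+1$, we have $H^{m+2}(W\setminus Y)=0$. Excision and
Poincar\'e duality on $W_{\rm sm}$ give a Frobenius--equivariant
surjection
\begin{equation}\label{eq:surj}
H^m(Y)^\vee(-m-1)\cong H_Y^{m+2}(W_{\rm sm})\cong H^{m+2}_Y(W)
\longrightarrow H^{m+2}(W).
\end{equation}
By \eqref{eq:dimP}, $\dim P^m(Y)\ge\dim P^{m+2}(W)\ge\beta_m$.
Proposition \ref{pr:middle} shows that both inequalities are equalities
and that $Y$ is nonsingular. Thus \eqref{eq:surj} is an isomorphism, and
the Frobenius eigenvalues on $H^m(Y)$ do not depend on $H$. The same then
holds for $P^m(Y)$, which is the only group contributing to
\eqref{eq:trace}.
\end{proof}

\begin{proposition}\label{pr:isolated}
Let $W\subset\Pp^n$ be a complete intersection over $\cfq$ of dimension
$m+1\ge2$ with finite singular locus. If $\dim P^{m+2}(W)\ge\beta_m>0$,
then $W$ has a vertex.
\end{proposition}

\begin{proof}
Assume that $W$ has no vertex. Let $\F_Q$ run over the finite fields over
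which $W$ and each of its singular points are defined. Implied constants
depend only on $W$. By the Lang--Weil theorem,
$N:=|W(\F_Q)|=(1+o(1))Q^{m+1}$. For a uniformly random
$\gamma\in\F_Q^{n+1}$, put
\[
\xi:=|\{y\in W(\F_Q):\gamma\cdot y=0\}|-N/Q.
\]
By pairwise independence,
\begin{equation}\label{eq:var}
\Ex\,\xi=0,\qquad \Ex\,\xi^2=N(Q-1)/Q^2=(1+o(1))\,Q^m .
\end{equation}

Let $\mathcal E$ be the event that $\gamma=0$ or that $\gamma\cdot x=0$
for some $x\in\Sing W$. It has probability $\mathcal O(Q^{-1})$. By Lemma
\ref{le:sections}, $\xi$ takes a constant value $\xi_0$ outside $\mathcal
E$. By Lemma \ref{le:cond} and \eqref{eq:var}, $\xi_0^2=\mathcal
O(Q^{m-1})$. To contradict \eqref{eq:var}, it therefore suffices to show
that
\begin{equation}\label{eq:exceptional}
\Ex(\xi^2\,\mathbf 1_{\mathcal E})=\mathcal O(Q^{m-1}).
\end{equation}

The vector $\gamma=0$ contributes at most $N^2/Q^{n+1}$. This is
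$\mathcal O(Q^{m-1})$, since $n\ge m+2$. Next, fix $x\in\Sing W$ and
condition on $\gamma\cdot x=0$. For each line $L$ over $\F_Q$ through
$x$, let $a_L$ be the number of points of $(W\cap L)(\F_Q)$ other than
$x$, and let $A_L$ be the event that $\gamma$ vanishes on $L$. Then
\[
\xi=1-N/Q+\sum_La_L\mathbf 1_{A_L},\qquad\sum_La_L=N-1.
\]
Under our conditioning, the events $A_L$ are pairwise independent, each
of probability $1/Q$. Therefore
\[
\Ex(\xi^2\mid\gamma\cdot x=0)\le1+Q^{-1}\sum_La_L^2 .
\]
If $L\not\subset W$, then $a_L\le\delta$, so these lines contribute at
most $\delta N$ to $\sum a_L^2$. The remaining lines have $a_L=Q$ and
contribute at most $Q\,|C_x(\F_Q)|$. As $x$ is not a vertex, $\dim C_x\le
m$, and this contribution is $\mathcal O(Q^{m+1})$. We conclude that
$\Ex(\xi^2\mid\gamma\cdot x=0)=\mathcal O(Q^m)$. Multiplying by the
probability $1/Q$ of the condition and summing over the finite set $\Sing
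W$, we obtain \eqref{eq:exceptional}.
\end{proof}

The next lemma allows us to pass to singular loci of positive dimension.

\begin{lemma}\label{le:vertex}
Let $V\subset\Pp^n$ be a complete intersection of dimension $r$, with
$\dim\Sing V\le s$ and $1\le s\le r-2$. If $H$ is a general hyperplane,
then every vertex of $V\cap H$ is a vertex of $V$.
\end{lemma}

\begin{proof}
For general $H$, a vertex of $V\cap H$ lies in $\Sing(V\cap
H)\subset\Sing V$. Fix a point $x\in\Sing V$ that is not a vertex of $V$,
so that $\dim C_x\le r-1$. Consider the hyperplanes $H$ with $V\cap
H\subset C_x$; they include all those for which $x$ is a vertex of $V\cap
H$. Since $\dim(V\cap H)=r-1$, such an $H$ contains one of the finitely
many components of $C_x$ of dimension $r-1$. Each of these components
spans a linear space of dimension at least $r-1$, so these hyperplanes
form a set of dimension at most $n-r$. The constructible set of all such
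pairs $(x,H)$ thus has dimension at most $s+n-r<n$. Its image in the dual
projective space is not dense.
\end{proof}

We can now prove Theorem \ref{th:intro-rigid}.

\begin{theorem}\label{th:rigid}
Let $V\subset\Pp^n$ be a complete intersection over $\fq$ of dimension
$r$, with $\dim\Sing V\le s$ and $0\le s\le r-2$. If $\dim
P^{r+s+1}(V)\ge\beta_m>0$, then $V$ is an $s$--cone.
\end{theorem}

\begin{proof}
We first work over $\cfq$ and show, by induction on $s$ with $m$ fixed,
that the space $\Lambda$ of vertices of $V$ has dimension at least $s$.
The case $s=0$ is Proposition \ref{pr:isolated}. Let $s\ge1$, and let $H$
be a general hyperplane. The section $V\cap H$ has dimension $r-1$ and
singular locus of dimension at most $s-1$. By \eqref{eq:gysin}, $\dim
P^{r+s-1}(V\cap H)\ge\beta_m$. By the inductive hypothesis and Lemma
\ref{le:vertex}, $\Lambda\cap H$ contains a linear space of dimension
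$s-1\ge0$. As $H$ is general, $\dim\Lambda\ge s$.

Since $\Lambda\subset\Sing V$, we have $\dim\Lambda=s$. Moreover,
$\Lambda$ is Galois stable, so we may choose coordinates over $\fq$ with
$\Lambda=\{X_0=\cdots=X_{n-s-1}=0\}$. The prime ideal of $V$ is then
generated by forms in $X_0,\dots,X_{n-s-1}$. Consequently it is generated
by the $c$ forms obtained by setting the other variables equal to zero in
the original equations. These forms define a complete intersection
$Y\subset\Pp^{n-s-1}$. If $Y$ had a singular point, its join with
$\Lambda$ would be a subset of $\Sing V$ of dimension $s+1$. Hence $Y$ is
nonsingular.
\end{proof}

\section{On the number of nonsingular linear sections}\label{sec:bertini}

Let $V\subset\Pp^n$ be a complete intersection defined by forms
$F_1,\dots,F_c$ over $\fq$, with $\dim\Sing V\le s$ and $0\le s\le r-2$.
Let $\mathbb G$ be the set of linear subspaces $\mathcal L\subset\Pp^n$
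of codimension $s+1$ defined over $\fq$. We call $\mathcal L$ \emph{good}
if $V\cap\mathcal L$ is nonsingular of dimension $m$, and \emph{bad}
otherwise.

Counting the zeros of the discriminant one linear form at a time, as in
\cite{MPP16}, loses a factor $s+1$ in the proportion of bad subspaces. We
avoid this loss by using the expansion of the Grassmann graph. The result
is needed only for Theorem \ref{th:intro-moment}.

\begin{theorem}\label{th:bertini}
If $q>\Delta$, then the proportion of bad elements of $\mathbb G$ is at
most $\Delta/(q-1)$.
\end{theorem}

\begin{proof}
Apply Theorem \ref{th:disc} to the tuples
$(F_1,\dots,F_c,\lambda_0,\dots,\lambda_s)$, where the $\lambda_i$ are
linear forms. We obtain a polynomial $\Phi(\lambda_0,\dots,\lambda_s)$
that is nonzero exactly when the $\lambda_i$ are independent and cut $V$
in a nonsingular scheme of dimension $m$. By Bertini's theorem,
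$\Phi\ne0$. It is homogeneous of degree at most $\delta
h_{m+1}(e_1,\dots,e_c)=\Delta$ in each $\lambda_i$. As $q>\Delta$, it
does not vanish at all $\fq$--rational points. Thus the proportion
$\varepsilon$ of bad elements is less than $1$.

Join two elements of $\mathbb G$ by an edge if their intersection has
codimension $s+2$. By \cite[Theorem 9.3.3]{BCN89}, the resulting graph is
regular of valency $v=q\,p_s\,p_{n-s-1}$, and its second largest
eigenvalue is $q^2p_{s-1}p_{n-s-2}-1$, where $p_{-1}:=0$. This eigenvalue
is less than $v/q$. Applying the Laplacian to the indicator function of
the bad set, we see that the number of edges between good and bad
elements is at least
\[
(1-1/q)\,v\,\varepsilon(1-\varepsilon)\,|\mathbb G|.
\]

On the other hand, each edge lies in a unique pencil
\[
\{a\lambda+b\lambda'=\lambda_1=\cdots=\lambda_s=0\},\qquad
(a:b)\in\Pp^1(\fq).
\]
The pencils through a given $\mathcal L$ thus partition its neighbours
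into sets of size $q$. If $\mathcal L$ is good, then on each such pencil
$\Phi(a\lambda+b\lambda',\lambda_1,\dots,\lambda_s)$ is a nonzero binary
form of degree at most $\Delta$. Hence $\mathcal L$ has at most
$v\Delta/q$ bad neighbours. The number of edges between good and bad
elements is therefore at most $(1-\varepsilon)|\mathbb G|\,v\Delta/q$.
Comparing the two bounds gives $\varepsilon\le\Delta/(q-1)$.
\end{proof}

\section{Estimates on the number of rational points}\label{sec:estimates}

Throughout this section, $V\subset\Pp^n$ is a complete intersection over
$\fq$ of dimension $r$, with $\dim\Sing V\le s$ and $0\le s\le r-2$. We
write
\[
E(V):=|V(\fq)|-p_r,\qquad
S:=\sum_{i=1}^{s+1}\beta_{m+i}\,q^{-\frac{i-1}2}.
\]

\begin{proposition}\label{pr:allq}
For every $q$ we have
\[
|E(V)|\le\beta_m\,q^{\frac{r+s+1}2}+S\,q^{\frac{r+s}2}.
\]
If $\beta_m\ne0$ and $V$ is not an $s$--cone, then $\beta_m$ may be
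replaced by $\beta_m-1$.
\end{proposition}

\begin{proof}
Since $2r-m=r+s+1$, the first claim follows from \eqref{eq:trace}, the
bound on the eigenvalues, and Corollary \ref{co:betti}. For the second,
use Theorem \ref{th:rigid} in degree $r+s+1$.
\end{proof}

\begin{theorem}\label{th:sharp}
Assume that $\beta_m\ne0$ and $q\ge\Delta^2$. Then
$|E(V)|\le\beta_m\,q^{(r+s+1)/2}$. Equality holds if and only if $V$ is
an $s$--cone whose base $Y$ satisfies
$\big||Y(\fq)|-p_m\big|=\beta_mq^{m/2}$.
\end{theorem}

\begin{proof}
For an $s$--cone, both claims follow from \eqref{eq:cone} and
\eqref{eq:deligne}. Suppose that $V$ is not an $s$--cone. By Lemma
\ref{le:num},
\[
\beta_{m+1}\le\Delta-2\beta_m\le\Delta-2D,\qquad
\beta_{m+i}\le\Delta D^{i-1},\qquad \Delta\ge2D .
\]
As $\sqrt q\ge\Delta$, it follows that
\[
S<\Delta-2D+\Delta\sum_{i=1}^\infty\Big(\frac D\Delta\Big)^i
=\Delta-2D+\frac{\Delta D}{\Delta-D}\le\Delta\le\sqrt q .
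\]
The second part of Proposition \ref{pr:allq} now gives
$|E(V)|<\beta_mq^{(r+s+1)/2}$.
\end{proof}

For smaller fields, we average over all the good sections rather than
selecting one of them.

\begin{theorem}\label{th:moment}
Let $\theta:=1$ if $m\ge2$ and $\theta:=\sqrt\delta$ if $m=1$. If
$q\ge2\Delta+2$, then
\[
|E(V)|\le\beta_m\,q^{\frac{r+s+1}2}+3\sqrt{\theta\Delta}\;q^{\frac{r+s}2}.
\]
\end{theorem}

\begin{proof}
Put $N:=|V(\fq)|$ and $\nu:=N/q^r$. Choose $\mathcal L\in\mathbb G$
uniformly, and let $\xi:=|(V\cap\mathcal L)(\fq)|$. A given rational
point lies in $\mathcal L$ with probability $\pi:=p_{n-s-1}/p_n$. Two
distinct rational points both lie in $\mathcal L$ with probability
$\pi(p_{n-s-1}-1)/(p_n-1)\le\pi^2$. Hence
\[
\Ex\,\xi=\pi N,\qquad\Var\xi\le\pi N\le N/q^{s+1}.
\]
The identities $q^{s+1}\pi=1-p_s/p_n$ and $p_r=q^{s+1}p_m+p_s$ give
\[
E(V)=q^{s+1}(\Ex\,\xi-p_m)-p_s(1-N/p_n).
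\]

If $\mathcal L$ is good, then $|\xi-p_m|\le\beta_mq^{m/2}$ by
\eqref{eq:deligne}. By Theorem \ref{th:bertini}, the probability
$\varepsilon$ that $\mathcal L$ is bad satisfies
\[
\frac\varepsilon{1-\varepsilon}\le\frac\Delta{q-1-\Delta}\le
\frac{2\Delta}q .
\]
Lemma \ref{le:cond} therefore yields
\begin{equation}\label{eq:boot}
|E(V)|\le\beta_m\,q^{\frac{r+s+1}2}+\sqrt{2\Delta\nu}\;q^{\frac{r+s}2}+p_s .
\end{equation}

We use \eqref{eq:boot} itself to bound $\nu$. First,
$\beta_mq^{-m/2}\le\theta$. For $m\ge2$, this holds because
$\beta_m\le\Delta\le q$. For $m=1$, it holds because $\beta_1\le\delta D$
and $q\ge2\Delta\ge\delta D^2$. Next, $q$ is a prime power with $q\ge6$,
so $q\ge7$ and $(p_r+p_s)/q^r<6/5$. Dividing \eqref{eq:boot} by $q^r$, we
obtain
\[
\nu\le\tfrac65+\theta+\sqrt{\nu/7}.
\]
If $\nu\ge3\theta$, the right--hand side is at most
$(\frac{11}{15}+\frac1{\sqrt{21}})\nu<\nu$, which is impossible. Thus
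$\nu<3\theta$. Finally, $p_s\le\frac16q^{(r+s)/2}$ and
$\sqrt{6\theta\Delta}+\frac16\le3\sqrt{\theta\Delta}$, so the theorem
follows from \eqref{eq:boot}.
\end{proof}

The first part of Proposition \ref{pr:allq} also gives a version of
\eqref{eq:GL} whose constants depend only on $m$ and $\bd$. This is a
routine application of the method of \cite{WZ25}. An analogous bound for
exponential sums is derived in \cite[\S2]{HL26}.

\begin{corollary}\label{co:allq}
For every $q$ we have
\[
|E(V)|\le\beta_m\,q^{\frac{r+s+1}2}+2^{m+2}D^{m+1}\delta\,q^{\frac{r+s}2}.
\]
If $q\ge4D^2$, then the second constant may be replaced by $2\Delta$.
\end{corollary}

\begin{proof}
If $q\ge4D^2$, then Lemma \ref{le:num} gives $S\le2\Delta\le
2D^{m+1}\delta$. Otherwise,
\[
|E(V)|\le(\delta-1)p_r\le2\delta q^r\le2\delta(2D)^{m+1}q^{\frac{r+s}2}.
\qedhere
\]
\end{proof}

\subsection{Sharpness}
Fix $\bd$, $m$, $s$ and a characteristic. Choose a nonsingular complete
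intersection $Y$ of dimension $m$ over some finite field of that
characteristic, and let $V$ be the $s$--cone with base $Y$. By
\eqref{eq:cone}, \eqref{eq:trace} and \eqref{eq:dirichlet}, the upper
limit of $|E(V)|/q^{(r+s+1)/2}$ over the extensions of that field is
$\beta_m$. Thus the constant in Theorem \ref{th:sharp} cannot be lowered,
however large $q$ is required to be.

Now let $u$ be a prime power and $\bd=(u+1)$, so that $D=u$ and
\[
\beta_j=\frac{u^{j+2}+(-1)^ju}{u+1}.
\]
The Hermitian hypersurface $Y_j:=\{X_0^{u+1}+\cdots+X_{j+1}^{u+1}=0\}$ is
nonsingular of dimension $j$. It has $|\Pp^j(\F_{u^2})|+\beta_ju^j$
points over $\F_{u^2}$ \cite{BC66}. Hence every Frobenius eigenvalue on
$P^j(Y_j)$ over $\F_{u^2}$ equals $(-u)^j$. The $s$--cone with base $Y_m$
therefore attains equality in \eqref{eq:sharp} for all $q=u^{2a}$.

Next let $V\subset\Pp^{r+1}$ be defined by the equation of $Y_{m+1}$, and
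take $q=u^2$. Then $\dim\Sing V\le s-1$. Since
$\beta_{m+1}/u=\beta_m+(-1)^{m+1}$, for odd $m$ we get
\[
E(V)=\beta_{m+1}\,q^{\frac{r+s}2}=(\beta_m+1)\,q^{\frac{r+s+1}2}.
\]
So \eqref{eq:sharp} can fail when $q=D^2$.

Finally, the hypothesis $\beta_m\ne0$ is necessary. For odd $m$, a
nondegenerate quadratic form in $m+3$ variables defines a quadric
$V\subset\Pp^{r+1}$ with $|E(V)|=q^{(r+s)/2}$ for every $q$, whereas
$\beta_m=0$.

\subsection{Normal complete intersections}
A complete intersection of dimension $r\ge2$ is normal exactly when one
can take $s=r-2$, that is, $m=1$. In this case $\beta_1=\delta(D-2)+2$
and $\Delta\le D^2\delta$.

\begin{corollary}\label{co:normal}
Let $V$ be a normal complete intersection over $\fq$ of dimension
$r\ge2$. If $V$ is not a quadric hypersurface and $q\ge D^4\delta^2$,
then
\[
|E(V)|\le\big(\delta(D-2)+2\big)\,q^{r-\frac12}.
\]
Without these two hypotheses, we have both
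\[
|E(V)|\le\big(\delta(D-2)+2\big)\,q^{r-\frac12}+8D^2\delta\,q^{r-1}
\quad\text{and}\quad
|E(V)|\le4D\delta\,q^{r-\frac12}.
\]
\end{corollary}

\begin{proof}
The first two bounds are Theorem \ref{th:sharp} and Corollary
\ref{co:allq}. If $q\ge4D^2$, the last bound follows from Corollary
\ref{co:allq}, since $\beta_1+2\Delta/\sqrt q\le2D\delta$. If $q<4D^2$,
it follows from $|E(V)|\le2\delta q^r$.
\end{proof}

For comparison, the secondary constant in \cite[Corollary 8.3]{CMP15} is
$14D^2\delta^2$, and the one--term bound of \cite[\S4.1]{MPP16} has the
constant $3r^{1/2}(D+1)\delta^{3/2}$. Corollary \ref{co:normal} saves a
factor of order $\delta$ in the former and a factor of order
$\sqrt{r\delta}$ in the latter.

\end{document}
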